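# The Complexity of Tree-Child Network Construction: Beyond Binary Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of combining rooted phylogenetic trees into a tree-child network with reticulation number at most $k$. The problem is known to be fixed-parameter tractable for binary trees, and the case of nonbinary trees was left open. We settle it with an algorithm that runs in time $2^{O(k\log k)}\cdot n^3t$ for $t$ trees on $n$ taxa, with no restriction on the number of trees or on their degrees. The reticulation number is the feedback edge number of the network, and our approach follows the use of this parameter in Bayesian network learning by Ganian and Korchemna.

We then strengthen the result by replacing the reticulation number with its local version, the level. Finally, we obtain the same dependence on $k$ for temporal networks, where tractability for nonbinary inputs was known only for two trees.

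## 1 Introduction

Phylogenetic networks describe evolutionary histories in which lineages merge as well as split. Such a network is a directed acyclic graph whose leaves are the species, or *taxa*, under study. Its complexity is usually measured by the *reticulation number*, the number of arcs one has to delete to obtain a tree.

A central task is to find a network of small reticulation number that contains each tree from a given collection. This is NP-hard already for two binary trees [4]. Trees inferred from data are often nonbinary, because a node with many children is used to express an unknown branching order. For unrestricted networks, fixed-parameter algorithms are known for binary trees [11] and for two nonbinary trees [14]. They are also known when the number of trees or their maximum degree is an additional parameter [10].

Much of the recent algorithmic work concerns *tree-child* networks [6], in which every non-leaf vertex has a child with no other parent. Linz and Semple [13] characterized the optimal tree-child networks of arbitrary trees by *cherry-picking sequences*. Van Iersel, Janssen, Jones, Murakami and Zeh [9] turned this into an algorithm with running time $(8k)^k\cdot(nt)^{O(1)}$ for binary trees. Their bound on the branching fails for nonbinary trees, and they left that case open. Cherry picking has since been applied to nonbinary trees heuristically [2], but we know of no fixed-parameter algorithm for the tree-child problem even on three such trees. The picture is similar for *temporal* networks, for which Borst, van Iersel, Jones and Kelk [5] handle any number of binary trees, or two nonbinary trees.

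**Contribution.** Our starting point is the work of Ganian and Korchemna [7] on learning a different kind of acyclic network. They use the fact that a graph with $k$ feedback edges consists of $O(k)$ paths once its pendant trees are pruned. They also represent a processed part of a solution by what it offers at its boundary, and they relax the parameter to a local one. In our setting the input provides no graph with few feedback edges, so we apply these ideas to the unknown network.

Our first contribution is a fixed-parameter algorithm for arbitrary sets of nonbinary trees (Theorem 2). The path structure shows that, after pruning, only $O(k^2)$ taxa lie in small clusters. This does not yet bound the branching. A cherry-picking sequence may have to attach a taxon $x$ to a taxon $y$ just before $y$ disappears, at a time when $x$ is still one of many children of a large node. Our main new ingredient is to let every node remember its former children. Such a step can then be postponed until $x$ lies in a small cluster, and the usual ordering condition is replaced by acyclicity.

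Our second contribution lifts the result to the *level*, which counts feedback edges in each biconnected component separately (Theorem 8). Our third is the corresponding algorithm for temporal networks (Theorem 11). The table lists the dependence on $k$.

| Networks and parameter | Previously known | This paper (any trees) |
|---|---|---|
| Tree-child, reticulation number | $(8k)^k$ for binary trees [9] | $2^{O(k\log k)}$ |
| Tree-child, level | nothing for three or more nonbinary trees | $2^{O(k\log k)}$ |
| Temporal, reticulation number | $5^k$ for binary trees; $6^kk!$ for two trees [5] | $2^{O(k\log k)}$ |

These theorems make no claim about unrestricted networks, for which the analogous question is posed in [10].

## 2 Preliminaries

**Trees.** A *tree on $X$* is a rooted tree with leaf set $X$ in which every inner node has at least two children. The *cluster* of a node is the set of taxa below it. Two taxa are *siblings* if they have the same parent. They are *twins* in a set of trees if they are siblings in each of these trees.

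For $Z\subseteq X$, the *restriction* $T|Z$ is the subtree of $T$ spanned by $Z$, with nodes that have one child suppressed. We identify its nodes with nodes of $T$, and we restrict a set of trees by restricting each member. We often use the following fact.

> **(S)** Siblings in $T|Z$ remain siblings, with the same parent, in $T|Z'$ for every $Z'\subseteq Z$ that contains both.

**Networks.** A *network on $X$* is a directed acyclic graph with one source, the *root*, which has out-degree 2. Its sinks are the taxa in $X$ and have in-degree 1. Every other vertex is a *tree vertex* (in-degree 1, out-degree 2) or a *reticulation* (in-degree at least 2, out-degree 1). We count the root as a tree vertex.

The *reticulation number* $r(N)=|E(N)|-|V(N)|+1$ is the feedback edge number of the underlying undirected graph. The *level* of $N$ is the largest feedback edge number of a biconnected component.

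A network is *tree-child* if every non-leaf vertex has a child that is not a reticulation. A tree-child network is *temporal* if its vertices can be assigned times that stay equal along arcs into reticulations and increase strictly along all other arcs.

A network $N$ *displays* $T$ if some subgraph of $N$ is a subdivision of a binary tree on $X$ that has every cluster of $T$. We call this subgraph an *embedding* of $T$.

**Problem Definitions.** Throughout, $\mathcal T$ is a set of $t$ trees on the same set $X$ of $n\ge2$ taxa.

> **Tree-Child Hybridization (TCH)**
> *Input:* A set $\mathcal T$ of trees on $X$ and an integer $k\geq 0$.
> *Question:* Is there a tree-child network $N$ with $r(N)\le k$ that displays every tree in $\mathcal T$?

In **Level-TCH** the bound $k$ applies to the level instead. In **Temporal-TCH** the network must also be temporal. A problem is *fixed-parameter tractable* if it can be solved in time $f(k)\cdot(nt)^{O(1)}$ for a computable function $f$. All our algorithms output a network when one exists.

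**Networks with Few Feedback Edges.** The next lemma transfers the path structure of the unknown network to the input. The count in its proof is the one behind the kernel of [7]. In phylogenetics it is familiar as the bound on the number of sides of a generator [11, 12].

**Lemma 1.** *Let $\mathcal T$ be displayed by a network $N$ with $r(N)\le k$. Let $U\subseteq Z\subseteq X$ with $|Z|\ge2$, and suppose that every pair of twins in $\mathcal T|Z$ meets $U$. Then $Z$ can be partitioned into $m\le 5k+4|U|$ sequences $Q_1,\dots,Q_m$ such that the following holds for every $i$ and every cluster $C$ of $\mathcal T|Z$ with $|C|\geq2$:*

*(a) $C\cap Q_i$ is an initial segment of $Q_i$;*

*(b) if $C$ contains some but not all of $Q_i$, then $C\subseteq Q_1\cup\dots\cup Q_i$.*

*In particular, at most $s(5k+4|U|)$ taxa lie in clusters of $\mathcal T|Z$ of size between 2 and $s$.*

*Proof.* Delete the vertices of $N$ from which no taxon of $Z$ is reachable. Delete the root as long as it has out-degree 1, and suppress all vertices of in- and out-degree 1, keeping parallel arcs. The result has at most $k$ feedback edges and contains an embedding of each tree in $\mathcal T|Z$.

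There are at most $k$ reticulations, and at most $2k$ arcs enter them. Two leaves with a common parent are twins, so at most $|U|$ vertices have two leaf children. Deleting all leaves therefore gives a graph with at most $k+|U|$ sinks. In that graph, the sum of (out-degree $-\,1$) over all vertices is at most $k-1$. Hence at most $2k+|U|$ tree vertices have no leaf child.

The tree vertices with exactly one leaf child induce disjoint directed paths. Each maximal path is followed by its own arc into a vertex of one of the three kinds just counted. So there are at most $4k+2|U|$ such paths.

At most $k+2|U|$ taxa do not hang from these paths, and each of them forms a sequence by itself. These sequences come first. Then we take the paths in reverse topological order of their first vertices, and list the leaf children of each path from bottom to top.

Every embedding contains each of the paths entirely, since it reaches all taxa and tree vertices have at most one parent. A cluster $C$ with $|C|\ge2$ is the set of taxa below a non-leaf vertex $u$ of an embedding. This gives (a). In the situation of (b), the vertex $u$ lies on the path of $Q_i$. All taxa reachable from $u$ then belong to $Q_i$ or to earlier sequences. ∎

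## 3 Solving TCH on Nonbinary Trees

We first treat the reticulation number and then use the resulting algorithm as a subroutine for the level.

### 3.1 Using the Reticulation Number

The goal of this subsection is the following theorem.

**Theorem 2.** *TCH can be solved in time $2^{O(k\log k)}\cdot n^3t$.*

We describe networks by sequences of ordered pairs of distinct taxa. A linear order $<$ on $X$ *respects* a sequence if $y<x$ for each of its pairs $(x,y)$. A sequence is *acyclic* if some linear order respects it.

An acyclic sequence is *run* on a tree $T$ as follows. We maintain a *current tree*, initially $T$. Each inner node $v$ has a *record*, which is the set of taxa that are or have been children of $v$.

A pair $(x,y)$ deletes $x$ if $x$ is in the current tree and $y$ is in the record of its parent $v$. Otherwise it has no effect. If the deletion leaves $v$ with one child, then $v$ is *finished* and this child takes its place. Leaves count as finished from the start. Note that $y$ may itself have been deleted before $(x,y)$ is applied.

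Fix an order that respects the sequence, and let the *label* $\lambda(v)$ be the smallest taxon below $v$ in $T$. The smallest member of a record cannot be deleted at that node. By induction, the last remaining child of $v$ is therefore the taxon $\lambda(v)$. Consequently, $v$ is finished exactly when all taxa below it other than $\lambda(v)$ have been deleted.

We say that two taxa *have met* if they are the labels of two finished children of one node of $T$. The description above gives the following.

**Observation 3.** *For a fixed order $<$ and a fixed tree:*

*(a) a pair $(x,y)$ deletes a taxon $x$ that is still present if and only if $x$ and $y$ have met;*

*(b) the set of meetings depends only on the set of deleted taxa, and it grows with that set;*

*(c) two taxa that are still present have met if and only if they are siblings in the current tree.*

A *solution* is an acyclic sequence that finishes the root of every tree in $\mathcal T$. Its *weight* is its length minus $n-1$. A solution deletes all taxa except the smallest from every tree. So each of these taxa is the first entry of at least one pair.

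A taxon is *heavy* if it is the first entry of at least two pairs. A solution of weight at most $k$ has at most $k$ heavy taxa, and at most $2k$ pairs with a heavy first entry.

Linz and Semple [13] proved the next lemma for sequences in which no taxon occurs as a second entry after it has occurred as a first entry. We need it for all acyclic sequences. The proof uses a decomposition into paths, as in [15].

**Lemma 4.** *$(\mathcal T,k)$ is a yes-instance of TCH if and only if there is a solution of weight at most $k$.*

*Proof.* Let $S$ be a solution. For each taxon $y$, create a directed path $P_y$ from a new vertex $p_y$ to the leaf $y$. It has one inner vertex for each pair $(x,y)$ of $S$, with earlier pairs closer to $y$. Add an arc from that vertex to $p_x$. Arcs between paths lead from smaller to larger taxa, so the graph is acyclic.

Delete the vertex $p_y$ of the smallest taxon, and suppress each $p_x$ of in-degree 1. This gives a network whose reticulation number is the weight of $S$. It is tree-child, because only the first vertex of a path can be a reticulation.

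Now fix $T\in\mathcal T$. Keep all paths, and for each $x$ keep only the arc of the pair that deletes $x$ from $T$. This yields a spanning tree $B$ with leaf set $X$. Let $v$ be an inner node of $T$ with cluster $C$ and label $y$, and suppose that the $i$-th pair finishes $v$. We make two observations.

- Every $x\in C\setminus\{y\}$ is deleted by a pair $(x,z)$ among the first $i$, with $z\in C$.
- If $x\notin C$ is deleted by a pair $(x,z)$ with $z\in C$, then $x$ and $z$ have met at a proper ancestor of $v$. Thus $z=y$, and the pair comes after the $i$-th.

Consider the last pair with second entry $y$ among the first $i$ pairs. By the two observations, the taxa below its vertex in $B$ are exactly those of $C$. Hence the network displays $T$.

For the converse, let $N$ be a tree-child network that displays $\mathcal T$. Let each non-leaf vertex choose a child that is not a reticulation. This partitions the vertices into directed paths $P_y$, one ending in each taxon $y$. Every tree vertex $u$, say on $P_y$, has one further arc, which enters the first vertex of some $P_x$. Give $u$ the pair $(x,y)$, and list the pairs in a reverse topological order of the tree vertices.

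There are $|E(N)|-(|V(N)|-n)=r(N)+n-1$ pairs. Order the taxa according to a topological order of the first vertices of their paths. This order respects the sequence, and $y$ is the smallest taxon reachable from any vertex of $P_y$.

Fix $T\in\mathcal T$, and extend an embedding of $T$ to a spanning tree $B$ of $N$ by giving every non-root vertex one incoming arc. Then $B$ contains all paths $P_y$. For a node $v$ of $T$, let $u_v$ be the lowest vertex of $B$ with the same cluster. It lies on $P_{\lambda(v)}$. We show by induction that an inner node $v$ is finished once the pair of $u_v$ has been applied.

By then all children of $v$ are finished. Let $w$ be a child with label $x\ne\lambda(v)$. The arc of $B$ that enters $P_x$ starts at a vertex $u$ at or below $u_v$. Let $(x,y)$ be the pair of $u$. Since $y<x$, the taxon $y$ lies below another child $w'$ of $v$.

The vertex $u_{w'}$ is above $y$ but not above $x$ in $B$. It therefore lies on $P_y$ strictly below $u$, and $\lambda(w')=y$. Both $u_w$ and $u_{w'}$ are proper descendants of $u$, so $w$ and $w'$ are finished before the pair of $u$. This pair deletes $x$ if it is still present. As this holds for every such $w$, the node $v$ is finished in time. ∎

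The algorithm builds an acyclic sequence $\sigma$ from left to right. Each pair is added either as a *merge pair* or as a *branch pair*. A taxon is *merged* if it is the first entry of a merge pair, *touched* if it is the first entry of a branch pair, and *fresh* otherwise. Fresh taxa are present in all current trees.

We call $\sigma$ *good* if there is a sequence $\tau$, called a *completion*, with the following properties. Here "heavy" refers to $\sigma\tau$.

- **(G1)** $\sigma\tau$ is a solution of weight at most $k$.
- **(G2)** No merged taxon occurs in $\tau$.
- **(G3)** Every touched taxon is heavy, and so is the first entry of every pair of $\tau$ whose second entry is touched.

By Lemma 4, the empty sequence is good exactly for yes-instances. The following rule plays the role of pruning pendant trees.

**Reduction Rule 1.** *If two fresh taxa $x,y$ are twins in the current trees, append $(x,y)$ as a merge pair.*

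The rule deletes $x$ from all trees. It keeps $\sigma$ acyclic, because $y$ is not the first entry of any pair.

**Lemma 5.** *Reduction Rule 1 turns a good sequence into a good sequence.*

*Proof.* Let $\tau$ be a completion of $\sigma$, and let $<$ respect $\sigma\tau$.

Assume first that $y<x$. Obtain $\tau'$ from $\tau$ by removing all pairs with first entry $x$ and replacing each pair $(z,x)$ by $(z,y)$. At least one pair is removed, so $\sigma(x,y)\tau'$ is no longer than $\sigma\tau$. It is respected by $<$.

We claim that in each tree, every taxon is deleted in the new run no later than at the corresponding pair of the old run. This is clear for $x$. For unchanged pairs it follows by induction from Observation 3.

Suppose that a pair $(z,x)$ of $\tau$ deletes $z$ in the old run. Let $v$ be the parent of $x$ and $y$ after $\sigma$. The nodes between $x$ and $v$ are already finished, and $x\neq\lambda(v)$. So $z$ and $x$ have met at $v$. Then $z$ and $y$ have also met at $v$, and the claim holds for $(z,y)$.

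This proves (G1), and (G2) is clear. Every taxon other than $x$ is the first entry of as many pairs as before, and $y$ is not touched. So (G3) holds too.

Now assume that $x<y$. The first case gives a completion $\tau'$ of $\sigma(y,x)$. Let $\tau''$ arise from $\tau'$ by renaming $x$ to $y$. Moving $y$ directly in front of $x$ in $<$ gives an order that respects $\sigma(x,y)\tau''$. Exchanging the names $x$ and $y$ changes neither the current trees after $\sigma$ nor the records of their nodes. Hence the run of $(x,y)\tau''$ mirrors that of $(y,x)\tau'$, and $\tau''$ is a completion of $\sigma(x,y)$. ∎

When the rule does not apply, we branch. An inner node of a current tree is *small* if it has at most $k+1$ children and all of them are leaves. Let $K(\sigma)$ consist of the touched taxa and the children of small nodes.

**Lemma 6.** *Suppose that $\sigma$ is good, is not a solution, and does not admit Reduction Rule 1. Then there are $x,y\in K(\sigma)$ such that appending $(x,y)$ as a branch pair gives a good sequence.*

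*Proof.* Let $\tau$ be a completion, and let $<$ respect $\sigma\tau$.

We first sort $\tau$ by decreasing second entry. Consider consecutive pairs $(a,b),(a',b')$ with $b<b'$. If $(a,b)$ creates a new meeting in some tree, then it finishes a node $v$ and the meeting involves $\lambda(v)$. Since $\lambda(v)\le b<b'<a'$, this is not a meeting of $a'$ and $b'$. By Observation 3, exchanging the two pairs loses no deletion. We may therefore assume that $\tau$ is sorted.

Let $\rho$ be the shortest prefix of $\tau$ that finishes a further node, say the node $v$ of the tree $T$. Every deletion made by $\rho$, in any tree, uses a meeting that exists already after $\sigma$.

We claim that every pair $(a,b)$ of $\rho$ has a heavy first entry. Otherwise $a$ and $b$ are both fresh, by (G2) and (G3). Moreover, $(a,b)$ is the only pair with first entry $a$, so it deletes $a$ from every tree. Then $a$ and $b$ have met in every tree after $\sigma$. By Observation 3(c) they are twins, and Reduction Rule 1 applies. This contradiction proves the claim.

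No node of $T$ other than $v$ is finished by $\rho$, so all children of $v$ after $\sigma$ are leaves. All but one of them are deleted by $\rho$ and are thus heavy. Hence $v$ is small.

Let $(x,y)$ be the last pair of $\rho$. After $\sigma$, the taxon $x$ is a child of $v$ and $y$ is in the record of $v$. By (G2), $y$ is either touched or fresh, and in the latter case it is a child of $v$. So $x,y\in K(\sigma)$.

Move $(x,y)$ to the front of $\tau$ and declare it a branch pair. The meetings used by $\rho$ exist after $\sigma$, so no deletion is lost and (G1) holds. Condition (G2) is unaffected.

For (G3), the only taxon that can be newly touched is $x$, which is heavy. Since $\tau$ was sorted and $x>y$, every pair of $\tau$ with second entry $x$ belongs to $\rho$. By the claim, its first entry is heavy. ∎

**Lemma 7.** *Under the assumptions of Lemma 6, $|K(\sigma)|\le28k^2$.*

*Proof.* Let $U$ be the set of touched taxa, so $|U|\le k$ by (G3). Let $Z$ consist of the fresh and the touched taxa. Each current tree arises from a tree of $\mathcal T|Z$ by removing some taxa of $U$. By (S), two fresh twins in $\mathcal T|Z$ would be twins in the current trees. So every pair of twins in $\mathcal T|Z$ meets $U$.

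The instance is a yes-instance, so Lemma 1 applies. The cluster of a small node in $\mathcal T|Z$ has between 2 and $2k+1$ elements. Therefore $|K(\sigma)|\le k+9k(2k+1)\le28k^2$. ∎

We can now assemble the algorithm.

*Proof of Theorem 2.* Start with the empty sequence and proceed recursively as follows.

1. Apply Reduction Rule 1 exhaustively.
2. If $\sigma$ is a solution, accept if its weight is at most $k$, and abandon the branch otherwise.
3. If $\sigma$ has $2k$ branch pairs or $|K(\sigma)|>28k^2$, abandon the branch.
4. For all distinct $x,y\in K(\sigma)$ such that $\sigma(x,y)$ is acyclic, append $(x,y)$ as a branch pair and recurse.

If the algorithm accepts, then Lemma 4 provides the network.

Conversely, on a yes-instance the empty sequence is good, and Lemmas 5 and 6 let us extend a good sequence until it is a solution. A good sequence has at most $2k$ branch pairs, by (G3). So one that can still be extended by Lemma 6 has fewer. Together with Lemma 7, this shows that Step 3 never discards a good sequence. A good sequence that is a solution has weight at most $k$, and so the algorithm accepts.

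The search tree has depth at most $2k$ and degree at most $(28k^2)^2$. At each of its nodes there are at most $n$ merges, and twins can be found in time $O(n^2t)$. The remaining work takes time $k^{O(1)}\cdot nt$ per node. ∎

### 3.2 Fixed-Parameter Tractability Using the Level

The reticulation number is large whenever the trees disagree in many independent places, while the level may still be small. We now show that bounding the level suffices.

**Theorem 8.** *Level-TCH can be solved in time $2^{O(k\log k)}\cdot(nt)^{O(1)}$.*

The proof uses a form of cluster reduction. This is a standard tool for binary trees [1], and it was connected to the level for two binary trees in [3]. For nonbinary trees, the sets along which we split need not be clusters, and they may cross each other.

Two sets *overlap* if they intersect and neither contains the other. A *module* is a nonempty set of taxa that overlaps no cluster of $\mathcal T$. A module $Y$ with $|Y|\ge2$ is, in each tree $T$, the union of the clusters of at least two children of one node $v_T$. Overlapping modules have the same node $v_T$ in every tree. So their union, intersection and differences are modules too.

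Let $\mathcal T/Y$ be the restriction of $\mathcal T$ to $X\setminus Y$ and one representative of $Y$. Up to renaming, it does not depend on the representative. In a tree-child network for $\mathcal T/Y$, we can replace this representative by a tree-child network for $\mathcal T|Y$. This *substitution* gives a tree-child network for $\mathcal T$ whose level is the larger of the two levels.

Let $h(\mathcal T)$ and $\operatorname{lev}(\mathcal T)$ denote the minimum reticulation number and the minimum level of a tree-child network that displays $\mathcal T$. Both are 0 for a single taxon.

**Lemma 9.** *Every module $Y$ satisfies $h(\mathcal T|Y)+h(\mathcal T/Y)\le h(\mathcal T)$.*

*Proof.* We may assume $2\le|Y|<n$. Let $S$ be a solution of weight $h(\mathcal T)$, respected by $<$. Take the smallest taxon $y$ of $Y$ as its representative. We define two sequences.

- $S_1$ lists the pairs of $S$ with both entries in $Y$. They are followed by one pair $(x,y)$ for each pair $(x,z)$ of $S$ with $x\in Y\setminus\{y\}$ and $z\notin Y$.
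- $S_2$ lists the pairs of $S$ whose first entry is not in $Y\setminus\{y\}$, with second entries in $Y$ replaced by $y$.

Both sequences are respected by $<$, and their lengths add up to $|S|$. It remains to show that they are solutions for $\mathcal T|Y$ and $\mathcal T/Y$, since their weights then add up to that of $S$.

Fix a tree $T$. Only pairs inside $Y$ act at the nodes strictly below $v_T$ whose clusters lie in $Y$. So these pairs make the same deletions in $T|Y$ as in $T$, and they finish all children of the root of $T|Y$. A taxon $x\neq y$ that remains was deleted in $T$ by a pair $(x,z)$ with $z\notin Y$. It is now deleted by the appended pair $(x,y)$.

The nodes of $T/Y$ have the same labels as in $T$. If $x\notin Y$ meets $z\in Y\setminus\{y\}$ in $T$, it does so at $v_T$, and in $T/Y$ the taxon $y$ is a child of $v_T$ from the start. By induction and Observation 3, $S_2$ therefore deletes each taxon of $T/Y$ no later than $S$ does. ∎

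**Lemma 10.** *If $Y$ is inclusion-minimal among the modules of size at least 2, then*
$$\operatorname{lev}(\mathcal T)=\max\{h(\mathcal T|Y),\ \operatorname{lev}(\mathcal T/Y)\}.$$

*Proof.* The inequality "$\le$" follows by substitution.

For the other direction, call a family $\mathcal H$ of modules a *hierarchy* if it contains $X$ and all singletons, and no two of its members overlap. The *parts* of a non-singleton member $A$ are its maximal proper subsets in $\mathcal H$. Let $\mathcal T_A$ be the restriction of $\mathcal T$ to one representative of each part. The *width* of $\mathcal H$ is the maximum of $h(\mathcal T_A)$ over these members. By substitution, the width is at least $\operatorname{lev}(\mathcal T)$.

Some hierarchy attains this bound. Take a tree-child network $N$ of minimum level, and let $\mathcal H$ consist of $X$ and the sets of taxa below its bridges. These sets are clusters of every embedding, and hence modules.

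All arcs into a reticulation lie in one biconnected component, so biconnected components that contain cycles are vertex-disjoint. Thus each component left after deleting the bridges has at most $\operatorname{lev}(\mathcal T)$ feedback edges. For a non-singleton $A\in\mathcal H$, take the lowest such component above all of $A$. Together with its outgoing bridges, it forms a tree-child network that displays $\mathcal T_A$. So $\mathcal H$ has width $\operatorname{lev}(\mathcal T)$.

A new module that overlaps no member of $\mathcal H$ is a union of parts of some member $A$. By Lemma 9 applied to $\mathcal T_A$, adding it does not increase the width. We may therefore assume that $\mathcal H$ is inclusion-maximal.

Suppose that $Y\notin\mathcal H$. Then $Y$ overlaps some $A\in\mathcal H$. Since $Y\cap A$ and $Y\setminus A$ are modules, the minimality of $Y$ gives $Y=\{x,y\}$ with $x\in A$ and $y\notin A$. Let $A_0\subseteq A$ be the smallest non-singleton member that contains $x$. It overlaps $Y$, so $A_0\setminus\{x\}$ is a module. This module overlaps no member, and so it belongs to $\mathcal H$. Hence the parts of $A_0$ are $\{x\}$ and $A_0\setminus\{x\}$.

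Now remove $x$ from all members that avoid $y$, and add $x$ to all members that contain $y$. Discard the empty set, and add $\{x\}$ and $\{y\}$. By the closure properties of modules, this is again a hierarchy. The member $A_0$ has disappeared and $Y$ has appeared, with $h(\mathcal T|Y)=0$. All other members can keep the same representatives, chosen different from $x$. So the width has not increased.

We may thus assume that $Y\in\mathcal H$. Its parts are singletons, so $h(\mathcal T|Y)\le\operatorname{lev}(\mathcal T)$. Contracting $Y$ to its representative gives a hierarchy for $\mathcal T/Y$ of no larger width. Hence also $\operatorname{lev}(\mathcal T/Y)\le\operatorname{lev}(\mathcal T)$. ∎

*Proof of Theorem 8.* If a module contains a set $Z$, it also contains every cluster that overlaps $Z$. So the smallest module containing two given taxa can be found by repeatedly adding overlapping clusters. Trying all pairs of taxa yields a module $Y$ as in Lemma 10 in polynomial time.

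We test whether $h(\mathcal T|Y)\le k$ using Theorem 2. If not, we reject, and otherwise we continue with $\mathcal T/Y$. After fewer than $n$ rounds one taxon remains, and substitution gives the network. ∎

## 4 Implications for Temporal Networks

In a temporal network, all pairs with the same first entry must be applied at the same moment. We therefore cannot postpone a step as in Lemma 6. Instead we postpone its discovery: we first identify the taxa whose removal has positive cost, and only then put them in order.

**Theorem 11.** *Temporal-TCH can be solved in time $2^{O(k\log k)}\cdot(nt)^{O(1)}$.*

A *cover* of a taxon $z$ in a set of trees is a set of taxa that contains a sibling of $z$ in each tree. Given an ordering $\pi$ of $X$, let $R_z$ consist of $z$ and all later taxa. For each $z$ other than the last taxon, let $c(z)$ be the minimum size of a cover of $z$ in $\mathcal T|R_z$, or $\infty$ if there is none.

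The *cost* of $\pi$ is $\sum_z(c(z)-1)$, and $z$ is *paid* if $c(z)\ge2$. An ordering of minimum cost is *optimal*. The following characterization is due to Humphries, Linz and Semple [8] for binary trees; see [5] for nonbinary trees. We derive it from the proof of Lemma 4.

**Lemma 12.** *$(\mathcal T,k)$ is a yes-instance of Temporal-TCH if and only if some ordering has cost at most $k$.*

*Proof.* Given an ordering, list for each $z$ in turn the pairs $(z,y)$, with $y$ ranging over a minimum cover of $z$. This is a solution whose weight is the cost of the ordering. Build the network of Lemma 4. If $z$ is the $i$-th taxon, give time $-i$ to $p_z$ and to the vertices of the pairs $(z,y)$. Give time 0 to the leaves. These times show that the network is temporal.

Conversely, apply the second construction of Lemma 4 to a temporal network. List the tree vertices by decreasing time, keeping the parents of each reticulation consecutive. This is a reverse topological order of the tree vertices. The pairs with first entry $z$ then form a block, which comes after all pairs with second entry $z$.

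Order the taxa by their blocks, with the one taxon that has no block last. Each block deletes its taxon $z$ from every tree. By Observation 3(c), its second entries form a cover of $z$ in $\mathcal T|R_z$. ∎

**Observation 13.** *Let $P$ be a prefix of an optimal ordering of finite cost. Let $x,y$ be twins in $\mathcal T|(X\setminus P)$, with $x$ before $y$. Then $x$ is not paid, and moving $x$ directly behind $P$ changes no value $c(z)$.*

Indeed, after the move $\{y\}$ covers $x$. By (S), the covers of the other taxa remain valid once $x$ is replaced by $y$ where necessary. So no value increases, and by optimality none decreases.

**Lemma 14.** *In time $2^{O(k\log k)}\cdot(nt)^{O(1)}$ one can list $2^{O(k\log k)}$ sets of at most $k$ taxa such that, on a yes-instance, one of them is the set of paid taxa of an optimal ordering.*

*Proof.* We maintain a pair $(Z,W)$, initially $(X,\emptyset)$, and proceed as follows.

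1. While $\mathcal T|Z$ has twins, remove one of the two from $Z$.
2. If $|Z|=1$, output $W$ and end the branch.
3. Let $K$ be the union of the clusters of $\mathcal T|Z$ of size between 2 and $k+1$. Abandon the branch if $|W|=k$ or $|K|>5k(k+1)$.
4. Branch over $x\in K$, and move $x$ from $Z$ to $W$.

The bounds on the time and on the number of sets are immediate. Now consider a yes-instance. By Lemma 1 with $U=\emptyset$, the bound on $|K|$ always holds.

Call $(Z,W)$ *good* if there are an optimal ordering $\pi$ and a proper prefix $P$ of $\pi$ with the following properties.

- **(T1)** $X\setminus Z\subseteq P$, and the paid taxa in $P$ are exactly those in $W\cup(P\cap Z)$.
- **(T2)** Each $z\in P$ has a cover $Y_z\subseteq R_z$ of size $c(z)$ in $\mathcal T|(R_z\cup Z)$.

We call the taxa of $P\cap Z$ *hidden*. They are paid taxa that the algorithm has not yet discovered. The initial pair is good, with $P$ empty. If a good pair has $|Z|=1$, then $W$ is the set of all paid taxa of $\pi$. By (S), shrinking $Z$ preserves (T2). We show that some branch stays good.

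*Claim. In each tree $T$, a hidden taxon $x$ has the same parent in all restrictions $T|R$ with $Z\subseteq R\subseteq R_x\cup Z$.*

Let $v$ be the parent of $x$ in $T|(R_x\cup Z)$, and put $x_0=x$. As long as $x_j\in P$, let $x_{j+1}\in Y_{x_j}$ be a sibling of $x_j$ in $T|(R_{x_j}\cup Z)$. The taxa $x_j$ advance along $\pi$. The sets $R_{x_j}\cup Z$ decrease, and they all contain $x$. By (S) and induction, $x$ and $x_{j+1}$ are siblings with parent $v$ in $T|(R_{x_j}\cup Z)$.

The process ends with a taxon outside $P$, which lies in $Z$. So $v$ is also the parent of $x$ in $T|Z$, and hence in every restriction in between. This proves the claim.

*Step 1.* Let $x,y$ be twins in $\mathcal T|Z$. We first show that neither is hidden. Otherwise the earlier one, say $x$, is hidden. Move $x$ directly in front of $y$ if $y\in P$, and to the end of $P$ if $y\notin P$. By (T2) and (S), this increases no value $c(z)$ with $z\neq x$.

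In its new position, $x$ is covered by $\{y\}$. If $y\notin P$, this follows from (S). If $y\in P$, the claim shows that $x$ and $y$ are twins in $\mathcal T|(R_y\cup Z)$, and (S) applies again. Since $x$ was paid, the cost has dropped, which contradicts optimality.

So $x,y\notin P$, and they are twins in $\mathcal T|(X\setminus P)$. Exchanging them in $\pi$ preserves the cost, (T1) and (T2). We may thus assume that the taxon removed by the algorithm, say $x$, is the earlier one. By Observation 13, we can move $x$ directly behind $P$ and add it to $P$ with $Y_x=\{y\}$. Hence $(Z\setminus\{x\},W)$ is good.

*Steps 3 and 4.* Suppose that $|Z|\ge2$ and that $\mathcal T|Z$ has no twins. Choose $\pi$ and $P$ so that $P$ is as long as possible. It suffices to show that $K$ contains a hidden taxon. Then $|W|<k$, and moving this taxon to $W$ preserves (T1) and (T2).

Let $z$ be the first taxon after $P$, so that $R_z=Z\setminus P$. If $z$ is the last taxon, then $Z$ consists of $z$ and at most $k$ hidden taxa. In this case $K=Z$ and we are done.

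Otherwise let $Y_z$ be a minimum cover of $z$ in $\mathcal T|R_z$. If it were also a cover in $\mathcal T|Z$, then $|Y_z|\geq2$, since there are no twins. We could then add $z$ to $P$, contrary to the choice of $P$. Hence there are a tree $T$ and two taxa that are siblings in $T|R_z$ but not in $T|Z$.

In $T|Z$, one of these two has a parent strictly below their lowest common ancestor. The cluster of this parent contains no other taxon of $R_z$. It thus consists of one taxon of $R_z$ and between 1 and $k$ hidden taxa, and so it lies in $K$. ∎

It remains to compute the values $c(z)$. Each of them is a hitting set problem with sets of unbounded size, and we solve it with part (b) of Lemma 1.

**Lemma 15.** *There is an algorithm that, given $z\in R\subseteq X$, runs in time $2^{O(k\log k)}\cdot(nt)^{O(1)}$ and either fails or returns a cover of $z$ in $\mathcal T|R$. It returns a minimum cover whenever the instance is a yes-instance, $\mathcal T|R$ has no twins, and $z$ has a cover of size at most $k+1$.*

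*Proof.* We must hit the set of siblings of $z$ in each tree, using elements of the universe $V=R\setminus\{z\}$. If $a,b\in V$ are distinct and every remaining set that contains $a$ also contains $b$, we delete $a$ from $V$ and from the sets. This preserves the optimum.

When no deletion is possible, we branch over the elements of a smallest remaining set and discard the sets that are hit. We abandon a branch if this set has more than $5k$ elements, or if more than $k+1$ elements would be chosen. We return a smallest cover found.

We must show that, under the stated conditions, a smallest remaining set has at most $5k$ elements. Take $Q_1,\dots,Q_m$ from Lemma 1 with $Z=R$ and $U=\emptyset$. If each $Q_i$ has at most one element in $V$, then $|V|\le5k$. Otherwise let $i$ be the least index with $|Q_i\cap V|\geq2$, and let $a,b$ be the first two elements of $Q_i$ in $V$.

Since $a$ cannot be deleted, some remaining set contains $a$ but not $b$. This set consists of the children in $V$ of a node $v$. Let $C$ be the cluster of $v$. If $b\in C$, then the parent of $b$ lies strictly below $v$. Its cluster then contains $b$ but not $a$, contrary to Lemma 1(a).

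So $b\notin C$. By Lemma 1, $C\cap Q_i\cap V=\{a\}$ and $C\subseteq Q_1\cup\dots\cup Q_i$. Hence $|C\cap V|\le i\le5k$. ∎

*Proof of Theorem 11.* For each set $W$ from Lemma 14 and each of its at most $k!$ orderings, we remove taxa one at a time. If a taxon outside $W$ has a twin in the restriction to the remaining taxa, we remove it, with that twin as its cover. Otherwise we remove the next taxon of $W$ and compute its cover by Lemma 15. We discard the attempt if a step is impossible.

We accept if only one taxon remains and the covers found certify cost at most $k$. In that case Lemma 12 provides the network.

On a yes-instance, some attempt uses the paid taxa of an optimal ordering, in the correct order. We show by induction that the taxa removed so far form a prefix of such an ordering.

If twins exist, then by Observation 13 one of the two is outside $W$. So the algorithm removes a taxon $x\notin W$ that has a twin $y$. If $y$ comes before $x$, then $y$ is not paid either, and we exchange the two. We then move $x$ directly behind the prefix, using Observation 13.

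If there are no twins, the next taxon of the ordering is paid. It is therefore the next taxon of $W$, and Lemma 15 finds a minimum cover for it. Hence this attempt accepts. ∎

## 5 Concluding Remarks

Optimal tree-child and temporal networks can be computed in fixed-parameter time for any number of trees of any degree. For tree-child networks it is enough to bound the level. The proof of Theorem 2 also accommodates a bound on the in-degree of reticulations, and hence binary tree-child networks. These in-degrees count the pairs with a given first entry. Lemmas 5 and 6 preserve a bound on this count, so it suffices to add the bound to (G1) and check it in Step 2.

We have not optimized the constants in the exponents, and we make no claim that the algorithms are practical as stated. It would be interesting to know whether the single-exponential bound of [5] for temporal networks extends to nonbinary trees. Another question is whether TCH admits a polynomial-time reduction to $k^{O(1)}$ taxa, in analogy with the kernel of [7].
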